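\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\T}{\mathbb{T}_{2\pi}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the transition to instability]
{A short proof of the transition to instability for monotone shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sinambela and Zhao showed that a stable monotone shear flow $U$, perturbed to
$U+m\gamma^2\widetilde\Gamma(y/\gamma)$, becomes unstable at a critical amplitude
$m_*$, with a growth rate comparable to $\gamma(m-m_*)$ uniformly in $\gamma$.
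We give a short, self-contained proof of this theorem. An eigenvalue is produced
by a fixed point argument on a cone that the linearized flow preserves. Its size
is then read off from two integral identities. No Wronskian is used, and no branch
of eigenvalues is followed. We also prove the accompanying result on non-sheared
steady states near the threshold.
\end{abstract}
\maketitle

\section{Introduction}

Let $I=(-1,1)$. The velocity $\mathbf u=(u,v)$ of an ideal fluid in the channel
$\T\times I$ satisfies
\begin{equation}\label{euler}
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla P=0,\qquad
\nabla\cdot\mathbf u=0,\qquad v|_{y=\pm1}=0.
\end{equation}
Each shear flow $(V(y),0)$ is a steady state. The linearized vorticity equation at
this state is $\partial_t\omega+\mathcal L_V\omega=0$, where
\[
\mathcal L_V=V\partial_x-V''\partial_x\Delta^{-1}
\]
is the Rayleigh operator, acting on $L^2$ vorticities with zero mean in $x$.
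By Fourier expansion, its eigenvalues are the numbers $\kappa=ikc$, with
$k\in\mathbb Z\setminus\{0\}$ and $c=c_r+ic_i\in\mathbb C$, for which
\begin{equation}\label{ray}
(V-c)(k^2\phi-\phi'')+V''\phi=0,\qquad 0\neq\phi\in H^2(I)\cap H^1_0(I),
\end{equation}
has a solution. The eigenvalue is embedded when $c$ lies in the range of $V$.
We start from a profile $U$ with two properties:
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\mathcal L_U$ has no eigenvalue, embedded or otherwise;
\item\label{A2} $U'>c_0$ for some constant $c_0>0$.
\end{enumerate}

Such flows exhibit linear inviscid damping \cite{WZZ}. Lin and Zeng \cite{LZ11}
found that a perturbation of Couette flow concentrated at a small scale $\gamma$
can destroy \ref{A1}, and Li, Masmoudi and Zhao \cite{LMZ} studied the resulting
instability at large amplitude. Sinambela and Zhao \cite{SZ} located the transition
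and determined the size of the eigenvalue just beyond it. Their proof builds on the
regular solutions of \eqref{ray} constructed in \cite{WZZ,LMZ}. It uses Rouch\'e's
theorem and a continuation argument below the threshold. Above the threshold it
estimates the derivatives of a Wronskian and follows a zero by solving an ODE in the
amplitude. Related problems are treated in \cite{LiZ,LRWZ,ZZ}.

For a fixed profile, the link between instability and the operator
$-\partial_y^2+V''/V$ is classical \cite{Tol,RS,DH}. Lin \cite{Lin} established it for
a large class of flows by shooting and continuation. Lin and Xu \cite{LX} counted the
unstable modes using the index theory of \cite{LZ22}. Kumar and O\.za\'nski \cite{KO}
simplified the construction near a neutral wave number, by means of a
finite-dimensional reduction, the Plemelj formula and Rouch\'e's theorem.
None of these results is assumed below.

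\subsection{Main results}
For $m\ge0$ and $\gamma>0$ let
\begin{equation}\label{family}
U_{m,\gamma}(y)=U(y)+m\gamma^2\widetilde\Gamma(y/\gamma),\qquad
\widetilde\Gamma(s)=\int_0^s\Gamma,
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma\in L^1(\R)\cap H^4(\R),\qquad 0<\rho(s):=-\frac{\Gamma'(s)}{s}<C_1,\qquad
\int_\R\rho=1.
\end{equation}
Our purpose is to reprove the main theorem of \cite{SZ}.

\begin{theorem}[Linear]\label{linear}
Let $U\in C^4(-1,1)$ satisfy \ref{A1}, \ref{A2}, $U(0)=U''(0)=0$ and
$-C\le U''/U\le0$. There are $\gamma_0,\delta_0>0$ such that each
$\gamma\in(0,\gamma_0)$ has a threshold $m_*>0$ with the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{a} \textup{(Stability)} If $0\le m<m_*$, then $\mathcal L_{U_{m,\gamma}}$
has no eigenvalue, embedded or otherwise.
\item\label{b} \textup{(Neutral mode)} If $m=m_*$, its only eigenvalue is the embedded
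eigenvalue $0$.
\item\label{c} \textup{(Instability)} If $m_*<m\le m_*+\delta_0$, it has an eigenvalue
with positive real part and one with negative real part.
\end{enumerate}
In case \ref{c}, every eigenvalue $\kappa=\kappa_r+i\kappa_i$ satisfies
\begin{equation}\label{rate}
C^{-1}\gamma(m-m_*)\le|\kappa_r|\le C\gamma(m-m_*),\qquad
|\kappa_i|\le C\gamma(m-m_*).
\end{equation}
The constants $C$ and $\delta_0$ do not depend on $\gamma$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In \cite{SZ} the inequality $U''/U<0$ is strict. The version above also
covers Couette flow.
\item At $s=0$, condition \eqref{Gamma} means $\rho(0)=-\Gamma''(0)>0$. The proof of
\eqref{rate} in \cite{SZ} uses this as well.
\item The bound $|U''|\le C|U|$ makes $U$, $U'$ and $U''$ bounded on $I$. Higher
derivatives of $U$ will be needed only near $y=0$.
\end{enumerate}
\end{remark}

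The second result of \cite{SZ} concerns the nonlinear equation. It plays no part in
the proof of Theorem~\ref{linear}.

\begin{theorem}[Nonlinear]\label{nonlinear}
In the setting of Theorem~\ref{linear}, for each integer $N\ge0$ there is $C_N>0$
with the following property. Let $0<\gamma<\gamma_0$ and $|m-m_*|\le C_N\gamma^N$.
Suppose that $U_{m,\gamma}\in C^{2N+4}([-1,1])$ and $U_{m,\gamma}^{(2n)}(0)=0$ for
$1\le n\le N+1$. Then \eqref{euler} has a steady solution with $v\not\equiv0$ and
\[
\norm{(u,v)-(U_{m,\gamma},0)}_{H^{5/2-\tau+N}(\T\times I)}\le\gamma^\tau
\qquad\text{for all }0<\tau<1.
\]
\end{theorem}

\begin{remark}
The constant in front of $\gamma^N$ is left unspecified in \cite{SZ}. Here it is a
small number depending only on $N$, $U$ and $\Gamma$.
\end{remark}

\subsection{Notations and conventions}
Unmarked integrals are over $I$. We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the
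norm and inner product of $L^2(I;\mathbb C)$, and
$\norm\phi_{H^1}^2=\norm{\phi'}^2+\norm\phi^2$. Constants implied by $\lesssim$,
$\approx$ and $O(\cdot)$ depend only on $U$ and $\Gamma$. The symbol $o(1)$ denotes a
quantity tending to $0$ as $\gamma\to0$, uniformly in all other variables.
We decrease $\gamma_0<1$ finitely many times without comment.

A \emph{profile} is a real function $V\in C^2(I)$ with $V(0)=0$ and $\inf V'>0$, such
that $K=K_V:=-V''/V$ is bounded. For $\phi,\psi\in H_0^1$ we set
\[
q_V(\phi,\psi)=\int\phi'\bar\psi'+(1-K)\phi\bar\psi,\qquad q_V(\phi)=q_V(\phi,\phi),
\qquad \mu_V=\min_{\norm\phi=1}q_V(\phi).
\]
Thus $\mu_V$ is the lowest Dirichlet eigenvalue of $-\partial_y^2+1-K$. It is simple,
has a positive eigenfunction, and depends continuously on $K\in L^\infty$.
For $V=U_{m,\gamma}$ we write $K_m$, $q_m$, $\mu_m$. Finally, $b=1/U'(0)$.

\subsection{Idea of the proofs}

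\subsubsection{Determining $m_*$ and stability}
As in \cite{SZ}, the threshold is a zero of $\mu_m$. We take the first zero. An
energy identity excludes all eigenvalues while $\mu_m>0$, so we do not need
$\mu_m$ to be monotone.

\subsubsection{Instability}
The linearized flow conserves Arnold's energy--Casimir form. When $\mu_V\le0$, the
cone on which this form is nonpositive has a weakly compact convex section. It
therefore contains an invariant line, which is an eigenvector. This is Kre\u\i n's
method \cite{Kr} for Pontryagin's invariant subspace theorem \cite{Po}. The relevance
of that theorem to linearized Hamiltonian equations is known from \cite{LZ22,LX}.

\subsubsection{Size of the eigenvalue}
Put $\delta=m-m_*$. Testing \eqref{ray} against its own solution gives
$|c|^2\lesssim\gamma\delta|c_i|$. Testing it against the neutral mode gives
$|c|\gtrsim\gamma\delta$. Together these force $|c_i|\approx|c|\approx\gamma\delta$.
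Both identities are classical \cite{Tol,DH,Lin}. What shortens the proof is that, used
together, they give \eqref{rate} a priori for every eigenvalue. Existence can then be
settled by an argument with no estimates in $\gamma$.

\subsubsection{Steady states}
Following \cite{LZ11,SZ}, we bifurcate from a neutral shear flow. As in \cite{ZZ}, we
first make the profile odd near $y=0$. The period stays fixed, and the bifurcation
parameter is the height of a small bump.

\section{Preliminary}

\subsection{Plan of the article}
Section~\ref{general} contains three facts about a general profile, and
Section~\ref{estimates} describes how $q_m$ depends on $m$. The theorems are proved in
Section~\ref{proofs}.

\subsection{The Rayleigh equation}\label{general}
Let $V$ be a profile and $q=q_V$. The first lemma is Jacobi's factorization.

\begin{lemma}\label{jacobi}
Let $c\in\R$, and let $\phi\in H^2\cap H_0^1$ vanish at the point where $V=c$, if there
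is one. Then
\[
\int|\phi'|^2+\frac{V''}{V-c}|\phi|^2\ge0 .
\]
In particular, $q(\phi)\ge\norm\phi^2$ if $\phi(0)=0$.
\end{lemma}

\begin{proof}
Since $\phi\in C^1([-1,1])$, the quotient $\phi/(V-c)$ is bounded. Hence
$V'|\phi|^2/(V-c)$ is Lipschitz and vanishes at $\pm1$. Now integrate
\[
|\phi'|^2+\frac{V''}{V-c}|\phi|^2
=\Big|\phi'-\frac{V'\phi}{V-c}\Big|^2+\Big(\frac{V'|\phi|^2}{V-c}\Big)'.\qedhere
\]
\end{proof}

\begin{lemma}[Two identities]\label{identities}
Suppose that $K(y)>0$ for $y\ne0$, and let $(k,c,\phi)$ solve \eqref{ray}. Then $c=0$ or
$c\notin\R$. Moreover, for all $\psi\in H_0^1$,
\begin{align}
q(\phi,\psi)+(k^2-1)\ip\phi\psi&=c\int\frac{K\phi\bar\psi}{V-c},\label{id1}\\
q(\phi)+(k^2-1)\norm\phi^2&=-|c|^2\int\frac{K|\phi|^2}{|V-c|^2},\label{id2}
\end{align}
where the right sides are read as $0$ when $c=0$.
\end{lemma}

\begin{proof}
Suppose that $c$ is real and nonzero. If $V(y_0)=c$ with $y_0\in I$, then
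$V''(y_0)\ne0$. Since $V''\phi/(V-c)=\phi''-k^2\phi$ belongs to $L^2$, we get
$\phi(y_0)=0$. So Lemma~\ref{jacobi} applies. But multiplying \eqref{ray} by
$\bar\phi/(V-c)$ shows that the integral in that lemma equals $-k^2\norm\phi^2<0$,
a contradiction.

Next, \eqref{ray} can be written as $-\phi''+(k^2-K)\phi=cK\phi/(V-c)$, which gives
\eqref{id1}. For $\psi=\phi$ and $c\notin\R$, the right side of \eqref{id1} is
\[
c\int\frac{KV|\phi|^2}{|V-c|^2}-|c|^2\int\frac{K|\phi|^2}{|V-c|^2}.
\]
The left side is real, so the first integral vanishes. This proves \eqref{id2}.
\end{proof}

We use the Schauder--Tychonoff theorem \cite{Ty} in the following form: a weakly
continuous map of a nonempty, closed, bounded, convex subset of a Hilbert space into
itself has a fixed point.

\begin{lemma}[Existence of an eigenvalue]\label{existence}
If $K\ge0$ and $\mu_V\le0$, then \eqref{ray} has a solution with $k=1$.
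\end{lemma}

\begin{proof}
For $f\in L^2$, let $\phi_f\in H^2\cap H_0^1$ solve $\phi_f-\phi_f''=\sqrt Kf$. Put
\[
Sf=f-\sqrt K\phi_f,\qquad E(f)=\ip{Sf}f=\norm f^2-\norm{\phi_f}_{H^1}^2,\qquad
\ell(f)=\phi_f(0).
\]
The operator $S$ is bounded and self-adjoint, and $\ell$ is a bounded linear functional.
For every $\psi\in H_0^1$,
\begin{equation}\label{square}
E(f)+\norm{\psi-\phi_f}_{H^1}^2=\norm{f-\sqrt K\psi}^2+q(\psi),
\end{equation}
because both sides equal $\norm f^2-2\re\ip{\sqrt Kf}\psi+\norm\psi_{H^1}^2$.
Taking $\psi=\phi_f$ and using Lemma~\ref{jacobi}, we find $a>0$ such that
\begin{equation}\label{coercive}
E(f)\ge\norm{f-\sqrt K\phi_f}^2+\norm{\phi_f}^2\ge a\norm f^2
\qquad\text{whenever }\ell(f)=0.
\end{equation}
Thus $\ell(f)\neq0$ for every nonzero $f$ with $E(f)\le0$.

Let $B=\{f:\ell(f)=1,\ E(f)\le0\}$. Choose $\psi\neq0$ with $q(\psi)\le0$. Then
$f=\sqrt K\psi$ is nonzero, and $E(f)\le0$ by \eqref{square}. A multiple of $f$ therefore
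lies in $B$. By \eqref{coercive}, $E$ is a convex quadratic function on the hyperplane
$\{\ell=1\}$ and tends to infinity at infinity there. So $B$ is nonempty, closed, bounded
and convex.

Let $A=VS$ and fix $R>\norm A$. The number $\ip{SAf}f=\ip{VSf}{Sf}$ is real, so
\[
E\big((A\pm iR)f\big)=E(Af)+R^2E(f).
\]
Hence the invertible operator
\[
T=(A-iR)(A+iR)^{-1}=1-2iR(A+iR)^{-1}
\]
preserves $E$. It follows that $f\mapsto Tf/\ell(Tf)$ is well defined on $B$ and maps
$B$ into itself. This map is weakly continuous, so it has a fixed point $f$. Being an
eigenvector of $T$, this $f$ is an eigenvector of $A$, say $Af=cf$. Multiplying by
$\sqrt K$ gives $(V-c)(\phi_f-\phi_f'')+V''\phi_f=0$, and $\phi_f(0)=1$.
\end{proof}

\subsection{Estimates}\label{estimates}
From now on $U$ and $\Gamma$ are as in Theorem~\ref{linear}. We consider amplitudes in
$[0,M]$, where
\[
M=2+b^{-1}\big|q_0\big(\cos\tfrac{\pi y}2\big)\big|.
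\]
By \eqref{Gamma}, $\Gamma$ decreases to $0$ on each side of the origin, so $\Gamma>0$.
Also $\Gamma$ has three bounded continuous derivatives. Thus $V=U_{m,\gamma}$ satisfies
$c_0\le V'\lesssim1$ and $|V''|\lesssim1$, and
\begin{equation}\label{Km}
K_m=\frac{K_0+mw}{1+m\theta},\qquad
w=\frac{y}{U}\,\frac{\rho(y/\gamma)}\gamma>0,\qquad
\theta=\frac{\gamma^2\widetilde\Gamma(y/\gamma)}{U}.
\end{equation}
Here $0\le\theta\lesssim\gamma$ and $\norm w_{L^1}\lesssim1$. So $V$ is a profile,
$K_m>0$ for $m>0$, and $\norm{K_m}_{L^1}\lesssim1$. Furthermore,
\begin{equation}\label{layer}
m\gamma^{-1}\lesssim K_m\lesssim\gamma^{-1},\qquad |K_m'|\lesssim\gamma^{-2}
\qquad\text{for }|y|\le\gamma.
\end{equation}
The lower bound follows from \eqref{Km} and $\min_{[-1,1]}\rho>0$. The upper bounds
follow from
\begin{equation}\label{quotient}
K_V(y)=-\int_0^1V'''(sy)\,ds\Big/\int_0^1V'(sy)\,ds,
\end{equation}
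since $|V'''|\lesssim\gamma^{-1}$ and $|V^{(4)}|\lesssim\gamma^{-2}$ for $|y|\le\gamma$.

\begin{lemma}[Dependence on $m$]\label{dependence}
For $m,m'\in[0,M]$ and $\phi,\psi\in H_0^1$,
\[
q_m(\phi,\psi)=q_{m'}(\phi,\psi)
-(m-m')\Big(b\,\phi(0)\bar\psi(0)+o(1)\norm\phi_{H^1}\norm\psi_{H^1}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{Km},
\[
K_m-K_{m'}=(m-m')\,\frac{w-\theta K_0}{(1+m\theta)(1+m'\theta)},
\]
and the fraction differs from $w$ by $O(\gamma)$ in $L^1$. The function
$g=(y/U)\phi\bar\psi$ satisfies $g(0)=b\phi(0)\bar\psi(0)$ and
$\norm g_{C^{1/2}}\lesssim\norm\phi_{H^1}\norm\psi_{H^1}$. Since $\int_\R\rho=1$,
\[
\Big|\int w\phi\bar\psi-g(0)\Big|
\lesssim\norm g_{C^{1/2}}\int_\R\rho(s)\min\{1,|\gamma s|^{1/2}\}\,ds .
\]
The last integral is $o(1)$ by dominated convergence.
\end{proof}

Call $\phi\in H_0^1$ \emph{normalized} if $\phi(0)=1$ and $q_m(\phi)\le0$ for some
$m\in[0,M]$.

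\begin{lemma}\label{normalized}
We have $\mu_0>0$, and there is $\nu>0$, independent of $\gamma$, such that
\begin{equation}\label{garding}
q_m(\phi)\ge\nu\norm\phi_{H^1}^2-mb|\phi(0)|^2\qquad(0\le m\le M).
\end{equation}
If $\phi\ne0$ and $q_m(\phi)\le0$, then $m\gtrsim1$ and a multiple of $\phi$ is
normalized. Normalized functions satisfy $\norm\phi\approx\norm\phi_{H^1}\approx1$.
\end{lemma}

\begin{proof}
Lemma~\ref{existence} and \ref{A1} give $\mu_0>0$. A convex combination of the bounds
$q_0(\phi)\ge\mu_0\norm\phi^2$ and $q_0(\phi)\ge\norm\phi_{H^1}^2-C\norm\phi^2$ yields
$q_0(\phi)\ge2\nu\norm\phi_{H^1}^2$. Lemma~\ref{dependence} with $m'=0$ then gives
\eqref{garding}. The remaining claims follow from \eqref{garding} and
$|\phi(0)|^2\le\norm\phi\norm{\phi'}$.
\end{proof}

\section{Proofs}\label{proofs}

By Lemma~\ref{dependence} and the choice of $M$, we have
$q_{M-1}(\cos\frac{\pi y}2)\le-b+o(1)<0$. Thus $\mu_{M-1}<0<\mu_0$. Define $m_*$ to be
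the smallest zero of the continuous function $m\mapsto\mu_m$. By Lemma~\ref{normalized},
$1\lesssim m_*<M-1$. Let $\phi_*$ be the real ground state of $q_{m_*}$ with
$\phi_*(0)=1$. It is normalized, and
\begin{equation}\label{star}
q_{m_*}(\psi)\ge0,\qquad q_{m_*}(\psi,\phi_*)=0\qquad\text{for all }\psi\in H_0^1.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{linear}\ref{b}}]
Let $m=m_*$. The function $\phi_*$ solves \eqref{ray} with $k=1$ and $c=0$. For any
solution of \eqref{ray}, the left side of \eqref{id2} is nonnegative, while the right
side is negative unless $c=0$. Hence $\kappa=0$ is the only eigenvalue.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{linear}\ref{a}}]
The case $m=0$ is \ref{A1}. For $0<m<m_*$ we have $\mu_m>0$, so no nonzero $\phi$ can
satisfy \eqref{id2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{linear}\ref{c} and of \eqref{rate}}]
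Let $\delta=m-m_*\in(0,\delta_0]$, where $\delta_0\le1$, and write $V=U_{m,\gamma}$,
$K=K_m$.

\smallskip\noindent\textbf{Step 1: existence.}
By Lemma~\ref{dependence} and \eqref{star}, every normalized $\phi$ satisfies
\begin{equation}\label{both}
q_m(\phi,\phi_*)=-\delta\,(b+o(1)),\qquad -q_m(\phi)\lesssim\delta .
\end{equation}
In particular $q_m(\phi_*)<0$, so \eqref{ray} has a solution by Lemma~\ref{existence}.

Now let $(k,c,\phi)$ be \emph{any} solution. By \eqref{id2}, $q_m(\phi)\le0$, so we may
take $\phi$ normalized. Then \eqref{id2} and \eqref{both} give
$(k^2-1)\norm\phi^2\lesssim\delta$. Since $\norm\phi\approx1$, this forces $k=\pm1$ if
$\delta_0$ is small. The two identities become
\begin{equation}\label{key}
|c|^2\int\frac{K|\phi|^2}{|V-c|^2}\lesssim\delta,\qquad
\Big|c\int\frac{K\phi\phi_*}{V-c}\Big|\approx\delta .
\end{equation}
The second shows that $c\ne0$, so $c\notin\R$ by Lemma~\ref{identities}. Since
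$(k,\bar c,\bar\phi)$ also solves \eqref{ray}, both $ikc$ and $ik\bar c$ are eigenvalues.
Their real parts are nonzero and opposite. This proves \ref{c}.

\smallskip\noindent\textbf{Step 2: $|c|^2\lesssim\gamma\delta|c_i|$.}
Let $r=c_0\gamma/2$ and $J=[-2r,2r]$, so that $V^{-1}(J)\subset[-\gamma,\gamma]$. For
$|y|\le\gamma$ we have $K\gtrsim\gamma^{-1}$ by \eqref{layer}, and
$|\phi|\ge1-\gamma^{1/2}\norm{\phi'}\ge\frac12$. With $z=V(y)$, the first bound in
\eqref{key} gives
\begin{equation}\label{poisson}
\frac{|c|^2}\gamma\int_J\frac{dz}{|z-c|^2}\lesssim\delta .
\end{equation}
Since $|z-c|\le2r+|c|$ on $J$, it follows that $|c|^2/(2r+|c|)^2\lesssim\delta$. Hence
$|c|\le r$, if $\delta_0$ is small. The interval $|z-c_r|\le|c_i|$ then lies in $J$ and
contributes at least $1/|c_i|$ to the integral in \eqref{poisson}. This proves the
claim.

\smallskip\noindent\textbf{Step 3: $|c|\gtrsim\gamma\delta$.}
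The second integral in \eqref{key} equals $\int_{V(I)}g(z)(z-c)^{-1}dz$, where
$g=(K\phi\phi_*/V')\circ V^{-1}$. The functions $\phi$ and $\phi_*$ are uniformly bounded
in $C^{1/2}$. So $\norm g_{L^1}\lesssim1$, and \eqref{layer} gives
\[
|g(z)|\lesssim\gamma^{-1},\qquad |g(z)-g(z')|\lesssim\gamma^{-3/2}|z-z'|^{1/2}
\qquad(z,z'\in J).
\]
Split the integral at $|z-c_r|=r$. The inner interval lies in $J$, and the integral of
$(z-c)^{-1}$ over it has modulus at most $\pi$. Therefore
\[
\Big|\int_{V(I)}\frac{g(z)}{z-c}\,dz\Big|
\le\frac{\norm g_{L^1}}r+\pi|g(c_r)|
+\int_{|z-c_r|\le r}\frac{|g(z)-g(c_r)|}{|z-c_r|}\,dz\lesssim\frac1\gamma .
\]
The claim now follows from \eqref{key}.

\smallskip
Step 2 gives $|c|\lesssim\gamma\delta$, and Steps 2 and 3 together give
$|c_i|\gtrsim|c|^2/(\gamma\delta)\gtrsim\gamma\delta$. Since $|\kappa_r|=|c_i|$ and
$|\kappa_i|=|c_r|$, this is \eqref{rate}. The proof of Theorem~\ref{linear} is complete.
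\end{proof}

\subsection{Non-sheared steady states}
We use the Crandall--Rabinowitz theorem \cite{CR}. Let $X,Y$ be real Banach spaces, and
let $\mathcal F:\R\times X\to Y$ be smooth near $(t_0,0)$ with $\mathcal F(t,0)=0$.
Suppose that $\partial_h\mathcal F(t_0,0)$ has kernel $\R h_0\neq\{0\}$, and that its range
has codimension one and does not contain $\partial_t\partial_h\mathcal F(t_0,0)h_0$. Then
$\mathcal F$ has a continuous curve of zeros $(t(\epsilon),\epsilon h_0+o(\epsilon))$ with
$t(0)=t_0$.

\begin{proof}[\textbf{Proof of Theorem~\ref{nonlinear}}]
Write $V=U_{m,\gamma}$ and $\eta=C_N\gamma^N$. We take $C_N\le1$ below the uniform lower
bound for $m_*$, so that $m\in[0,M]$.

\smallskip\noindent\textbf{Step 1: a smooth neutral profile near $V$.}
The Taylor polynomial $p$ of $V$ at $0$ of order $N+3$ is odd, because $N+3\le2N+3$.
The continuous function $(V-p)^{(N+3)}$ vanishes at $0$, so it is a uniform limit of
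smooth functions that vanish near $0$. Integrating $N+3$ times and using
\eqref{quotient}, we obtain $\widetilde V\in C^\infty(\R)$, equal to $p$ near $0$, with
\[
\norm{\widetilde V-V}_{C^{N+3}([-1,1])}+\norm{K_{\widetilde V}-K_V}_{L^\infty(I)}
\le\gamma^2\eta .
\]
Fix once and for all a real $\chi\in C_c^\infty(1,2)$ with $\int_1^2\chi''(s)s^{-1}ds=-1$.
Consider the profiles
\[
W_t=\widetilde V+t\gamma^2\chi(y/\gamma),\qquad |t|\le2\eta .
\]
For $0\le\sigma\le N+3$, scaling gives
$\norm{\gamma^2\chi(\cdot/\gamma)}_{H^\sigma(\R)}\le\gamma^{5/2-\sigma}\norm\chi_{H^{N+3}(\R)}$.
Hence, if $C_N$ is small enough,
\begin{equation}\label{close}
\norm{W_t-V}_{H^{5/2-\tau+N}(\T\times I)}\le\tfrac12\gamma^\tau\qquad(0<\tau<1).
\end{equation}

The function $\partial_tK_{W_t}$ is supported in $[\gamma,2\gamma]$. There
$W_t=y/b+O(\gamma^2)$ and $W_t''=O(1)$, so
\[
\partial_tK_{W_t}=-\frac{\chi''(y/\gamma)+\gamma^2\chi(y/\gamma)K_{W_t}}{W_t}
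=-\frac{b\,\chi''(y/\gamma)}{y}+O(1).
\]
By the normalization of $\chi$ and the embedding $H^1\subset C^{1/2}$,
\begin{equation}\label{transversal}
\int\partial_tK_{W_t}|\phi|^2=b|\phi(0)|^2+o(1)\norm\phi_{H^1}^2 .
\end{equation}
Integrating in $t$ and using Lemma~\ref{dependence}, we find
\[
q_{W_t}(\phi)=q_{m_*}(\phi)-(m-m_*+t)\,b|\phi(0)|^2+\eta\,o(1)\norm\phi_{H^1}^2 .
\]
In view of \eqref{garding}, $q_{W_t}(\phi)\le0$ therefore implies
$\norm\phi_{H^1}\lesssim|\phi(0)|$. For $t=-2\eta$, such a $\phi$ also satisfies
$0\ge\eta(b-o(1))|\phi(0)|^2$ by \eqref{star}, so it vanishes. For $t=2\eta$ we have
$q_{W_t}(\phi_*)<0$. Thus $\mu_{W_{t_0}}=0$ for some $|t_0|<2\eta$. By
\eqref{transversal}, the positive ground state $\phi_0$ of $q_{W_{t_0}}$ satisfies
\begin{equation}\label{cross}
\int\partial_tK_{W_t}\big|_{t=t_0}\,\phi_0^2>0 .
\end{equation}

\smallskip\noindent\textbf{Step 2: bifurcation.}
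Let $\Psi_t(y)=\int_0^yW_t$. On a neighborhood of $[-1,1]$, this function is strictly
monotone on each side of $0$. So we may define $F_t^\pm$ by
$F_t^\pm(\Psi_t(y))=W_t'(y)$ for $\pm y\ge0$. Near $y=0$ we have $W_t=p$, and hence
$\Psi_t=p_1(y^2)$ and $W_t'=p_2(y^2)$ for polynomials with $p_1(0)=0<p_1'(0)$. Near $0$,
both $F_t^+$ and $F_t^-$ thus coincide with $p_2\circ p_1^{-1}$, which extends them to
small negative arguments. Consequently
\[
G(t,y,h)=F_t^\pm(\Psi_t(y)+h)-W_t'(y)\qquad(\pm y\ge0)
\]
is smooth in $(t,y,h)$ for $|h|$ small, with $G(t,y,0)=0$ and
$\partial_hG(t,y,0)=-K_{W_t}$.

Let $X$ consist of the real functions in $H^{N+4}(\T\times I)$ that are even in $x$ and
vanish at $y=\pm1$. Let $Y$ consist of the real functions in $H^{N+2}(\T\times I)$ that are
even in $x$. The map $\mathcal F(t,h)=\Delta h-G(t,y,h)$ is smooth from a neighborhood of
$(t_0,0)$ in $\R\times X$ to $Y$. If $\mathcal F(t,h)=0$ and $\Psi=\Psi_t+h$, then
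$\Delta\Psi$ is locally a function of $\Psi$. So $(u,v)=(\partial_y\Psi,-\partial_x\Psi)$ is
a steady solution of \eqref{euler}. Its pressure is periodic, because
$\partial_xP=-u\partial_xu$ on the walls.

The operator $\partial_h\mathcal F(t_0,0)=\Delta+K_{W_{t_0}}$ is symmetric in $L^2$ and
Fredholm of index $0$. We compute its kernel mode by mode. Since $\mu_{W_{t_0}}=0$, the
modes $k\ge2$ contribute nothing, and $k=1$ contributes $h_0=\phi_0(y)\cos x$. A nonzero
element with $k=0$ would be a Dirichlet solution of $\phi''+K_{W_{t_0}}\phi=0$. It would be
orthogonal to $\phi_0$, and so would have three zeros in $[-1,1]$. But $W_{t_0}$ solves the
same equation and has only one zero, which contradicts Sturm's separation theorem.

Hence the kernel is $\R h_0$ and the range is $Y\cap h_0^\perp$. By \eqref{cross}, the
range does not contain $\partial_t\partial_h\mathcal F(t_0,0)h_0$. We obtain steady solutions
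with $h=\epsilon\phi_0\cos x+o(\epsilon)$ in $H^{N+4}$. For small $\epsilon\ne0$ they have
$v\not\equiv0$, and they converge to $(W_{t_0},0)$ in $H^{N+3}$ as $\epsilon\to0$. Choose
$\epsilon$ so that the distance in $H^{5/2-\tau+N}$ is at most $\gamma/2$ for all
$\tau\in(0,1)$. Together with \eqref{close}, this proves the theorem.
\end{proof}

\end{document}
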